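\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short proof of the equilibrium theorem\\ for rigid production networks with default}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Como, Fagnani, Luciano, Milazzo and Scarsini on the existence, uniqueness and explicit form of the equilibrium of a production network whose firms borrow and order inputs before shocks are known.

The banks' break-even condition is a contraction in the discount factor. The arithmetic-geometric mean inequality solves the problems of the firms and of the household, and Walras' law gives the budget constraint. Existence and uniqueness then follow together, without calculus.

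Uniqueness is obtained, as in the original proof, when the household optimizes against its expected budget. We show that it is false if the budget is imposed state by state, whereas existence holds in both cases. We also make two smaller corrections to the statement.
\end{abstract}

\section{Introduction}
When inputs are ordered before productivity is known, a shock to one supplier can leave its customers unable to repay their loans. Banks charge for this risk, interest becomes part of production costs, and these costs are passed along the supply chain. Como et al.\ \cite{como} model this mechanism in general equilibrium. Their Theorem~1 states that an equilibrium exists, is unique, and is given by explicit formulas. Their results on Hulten's theorem, welfare and default cascades all start from these formulas.

Our purpose is to prove that theorem more simply. The original proof derives first-order conditions and substitutes them into the production functions to find prices. It obtains the cost of debt from the intermediate value theorem, with a separate strict monotonicity computation for uniqueness. It checks the household's budget by calculating income and expenditure from the final formulas. For existence, it asks the reader to reverse the argument. Three observations replace these steps.

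First, the convenient unknown for a bank is the discount factor $d=1/(1+r\theta)$, where $r$ is the interest rate and $\theta$ the leverage. The break-even condition reads $d=T(d)$, and $T$ visibly has Lipschitz constant $1-\theta$. Existence, uniqueness and measurability of the rate follow at once.

Second, the arithmetic-geometric mean inequality and its equality case give the optimal orders and the unit costs together. The resulting conditions are necessary and sufficient, also at zero output, so no argument has to be reversed and no solution has to be assumed interior.

Third, market clearing alone makes the household's income equal to its expenditure in every state. The budget therefore needs no calculation.

What is left is a pair of Leontief systems. The proof uses no result of \cite{como} and covers every network, leverage vector, shock distribution and signal allowed there.

The statement printed in \cite{como} needs three corrections. The main one concerns the household: the definition of equilibrium imposes its budget state by state, while the proof lets it optimize against its expected budget. We prove existence for both constraints and uniqueness for the expected one, and we show that uniqueness is false for the other. In addition, the price of a good that serves final consumption neither directly nor indirectly is not determined, and one price formula lacks a factor.

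Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} recalls the model. Section~\ref{sec:eq} states the theorem, Section~\ref{sec:limits} justifies the corrections, and Section~\ref{sec:conclu} concludes. All proofs are in the Appendix.

\section{Related literature}\label{sec:lit}
We draw on three lines of work.

The first studies Cobb-Douglas production networks, following Long and Plosser \cite{long} and Acemoglu et al.\ \cite{acemoglu}. There, log-prices solve one linear system and sales solve another. Jones \cite{jones} and Bigio and La'O \cite{bigio} allow for exogenous wedges. Eaves \cite{eaves} exploits the same linearity in exchange economies, and Mandel et al.\ \cite{mandel} obtain existence and uniqueness from a stochastic matrix of payments, assuming that every good is consumed and every firm employs labor. The last step of our proof is this standard linear algebra. That prices can be found before demand is specified is an instance of Samuelson's nonsubstitution theorem \cite{samuelson}.

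The second concerns rigidity. Pellet and Tahbaz-Salehi \cite{pellet} study networks in which inputs are chosen under incomplete information. Como et al.\ \cite{como} add banks and default, which makes the wedges endogenous. Theirs is the closest work, and the only earlier proof of the theorem that we know. The model, the auxiliary quantities of Section~\ref{sec:aux}, the formulas and the use of expected sales as unknowns are all due to them. Propositions~\ref{prop:actual} and~\ref{prop:zeta} below are the parts of their Propositions~1 and~2 that the theorem needs. We keep their argument for the former and give a different one for the latter.

The third supplies our tools, none of which is new. Koji\'c \cite{kojic} solves the Cobb-Douglas consumer problem by the mean inequality, and contractions have been used to value defaultable claims, for example by Kim and Leung \cite{kim}. Our contribution is to arrange the equilibrium conditions so that these tools suffice, and to identify the limits of uniqueness.

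\section{Economic model}\label{sec:model}
We follow the model and notation of \cite{como}. The sectors are $\mc V=\{1,\dots,n\}$, and a random vector $\eta\le0$ collects their log-productivity shocks. At time $0$ all agents see a public signal $\varphi(\eta)$, where $\varphi$ is a measurable map, and at time $1$ they see $\eta$. Orders, prices $p_k>0$, the wage $w>0$ and interest rates $r_k\ge0$ are fixed at time $0$, as measurable functions of the signal.

\subsection{Sectors}
The input shares form a matrix $A\ge0$ with spectral radius less than one, and the labor shares are $\beta_k=1-\sum_jA_{jk}\ge0$. Sector $k$ hires labor $l_k\ge0$ and orders $z^0_{jk}\ge0$ units of good $j$. It receives $z^\eta_{jk}$ units and produces
\begin{equation}\label{tech}
y_k^\eta=e^{\eta_k}F_k(z^\eta,l),\qquad
F_k(z,l):=\Big(\frac{l_k}{\beta_k}\Big)^{\beta_k}\prod_j\Big(\frac{z_{jk}}{A_{jk}}\Big)^{A_{jk}}.
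\end{equation}
Factors with exponent zero are always omitted. Quantities with superscript $\eta$ are called \emph{actual}, and their values at $\eta=0$ \emph{maximal}.

Deliveries follow \emph{proportional rationing}: if $y^0_k>0$, every order for good $k$, including the household's, is filled at the rate $f_k=y_k^\eta/y_k^0>0$. Agents are small and take fill rates, prices and interest rates as given.\footnote{Positivity of prices and fill rates is implicit in \cite{como}, where their logarithms are taken. The rationing rule says nothing about a good that is not produced. We assign it the rate $e^{\rho_k}$ that Proposition~\ref{prop:actual} finds for all other goods.}

The assets and liabilities of sector $k$ are
\[
\mc A_k=p_ky_k^\eta,\qquad \mc L_k=wl_k+\sum_jp_jz^\eta_{jk}.
\]
A given fraction $\theta_k\in[0,1]$ of the liabilities is borrowed, and the profit is $\pi_k=\mc A_k-(1+r_k\theta_k)\mc L_k$.

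\subsection{Banks}
The bank of sector $k$ lends $\theta_k\mc L_k$ and ranks behind workers and suppliers. Its profit is what it recovers minus what it lent:
\[
\mc I_k=\min\big\{[\mc A_k-(1-\theta_k)\mc L_k]_+,\ (1+r_k)\theta_k\mc L_k\big\}-\theta_k\mc L_k,
\]
where $[x]_+=\max\{x,0\}$. Adding and subtracting $(1-\theta_k)\mc L_k$ gives
\begin{equation}\label{bank}
\mc I_k=\min\big\{\max\{\mc A_k,(1-\theta_k)\mc L_k\},\ (1+r_k\theta_k)\mc L_k\big\}-\mc L_k.
\end{equation}
When $\theta_k=0$ the rate plays no role and, as in \cite{como}, is set to zero.

\subsection{Representative household}
The household supplies one unit of labor, orders $c^0\ge0$ and receives $c^\eta$. Its utility is $U(c)=\prod_k(c_k/\gamma_k)^{\gamma_k}$, where $\gamma\ge0$ and $\sum_k\gamma_k=1$. It collects wages, all profits and all default costs, which add up to
\[
\mc E=w+\sum_k(\mc A_k-\mc L_k).
\]
It takes this income as given. Its \emph{statewise} and \emph{expected} budget constraints are, respectively,
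\[
\sum_kp_kc_k^\eta\le\mc E\quad\text{a.s.},\qquad\qquad
\E\Big[\sum_kp_kc_k^\eta\,\Big|\,\varphi(\eta)\Big]\le\E[\mc E\,|\,\varphi(\eta)].
\]

\subsection{Equilibrium definition}
\begin{definition}\label{def:eq}
A \emph{$\varphi$-rigid Walrasian equilibrium} with statewise (respectively, expected) budget is a tuple $(y^0,z^0,l,c^0,r,p,w)$ such that:
\begin{enumerate}
\item[(i)] for every $k$, the order of sector $k$ maximizes $\E[\pi_k|\varphi(\eta)]$, and $y^0_k=F_k(z^0,l)$;
\item[(ii)] $c^0$ maximizes $\E[U(c^\eta)|\varphi(\eta)]$ subject to the statewise (respectively, expected) budget constraint;
\item[(iii)] $\E[\mc I_k|\varphi(\eta)]=0$ for every $k$;
\item[(iv)] $y_j^\eta=\sum_kz_{jk}^\eta+c_j^\eta$ for every $j$ and every value of $\eta$;
\item[(v)] $\sum_kl_k=1$.
\end{enumerate}
\end{definition}
Definition~1 of \cite{como} has the statewise budget, and the proof in its Appendix~A.4 derives the household's demand from the expected one. Uniqueness is always meant up to null sets and a common rescaling of $p$ and $w$.

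\section{Rigid equilibrium analysis}\label{sec:eq}
\subsection{Auxiliary quantities}\label{sec:aux}
Let $L=(I-A')^{-1}=\sum_{h\ge0}(A')^h$ be the Leontief inverse, $v^0=L'\gamma$ the vector of Bonacich centralities, and $\rho=L\eta$ the vector of total shocks.

\begin{proposition}\label{prop:actual}
Under \eqref{tech}, proportional rationing and condition (iv), the fill rates are $f_k=e^{\rho_k}$. At these rates, any order placed in sector $k$ yields $e^{\rho_k}$ times its maximal output.
\end{proposition}

Set
\[
m_k=\E[e^{\rho_k}|\varphi(\eta)]\in(0,1],\qquad \tau_k=\frac{e^{\rho_k}}{m_k},\qquad \eps_k=\beta_k+\sum_jA_{jk}\tau_j.
\]
Both $\tau_k$ and $\eps_k$ are positive and have conditional mean one. They determine the \emph{primitive cost of debt} $\zeta_k$ as follows.

\begin{proposition}\label{prop:zeta}
The equation
\begin{equation}\label{zeta}
\E\big[\min\{\max\{e^{\zeta_k}\tau_k,(1-\theta_k)\eps_k\},\,e^{\zeta_k}\eps_k\}\,\big|\,\varphi(\eta)\big]=1
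\end{equation}
has exactly one solution $\zeta_k\ge0$. It is a measurable function of the signal, and it is zero if $\theta_k=0$.
\end{proposition}

The \emph{total costs of debt} are $\xi=L\zeta$. With $e^{-[\zeta]}=\operatorname{diag}(e^{-\zeta_k})$, the discounted Leontief matrix, its normalization factor and the \emph{discounted centralities} are
\[
L^\zeta=(I-e^{-[\zeta]}A')^{-1},\qquad
\psi(\zeta)=\gamma'L^\zeta e^{-[\zeta]}\beta,\qquad
v^\zeta=\frac{(L^\zeta)'\gamma}{\psi(\zeta)}.
\]
The matrix $L^\zeta=\sum_h(e^{-[\zeta]}A')^h$ has the same zero entries as $L$, and $L\beta=\mathbf 1$ gives $\psi(0)=1$. Hence $\psi(\zeta)>0$, and $v_k^\zeta>0$ exactly when $v_k^0>0$.

All optimization in the model is covered by the following form of the mean inequality.

\begin{lemma}\label{lem:mean}
Let $a$ be a probability vector, let $q_i>0$ and $x_i\ge0$, and put $b=\sum_iq_ix_i$. Then
\[
\prod_i(x_i/a_i)^{a_i}\le \frac{b}{\prod_iq_i^{a_i}},
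\]
with equality if and only if $q_ix_i=a_ib$ for every $i$.
\end{lemma}

\subsection{Rigid equilibrium characterization}
The next two statements are Theorem~1 and Corollary~1 of \cite{como}, with the corrections announced in the Introduction. They are proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
For every economy $(A,\gamma)$, leverage $\theta$, shock $\eta$ and signal $\varphi$, the following formulas define a $\varphi$-rigid Walrasian equilibrium, both with statewise and with expected budget:
\begin{itemize}
\item \textbf{productions, intermediate quantities, labor and consumption:}
\begin{equation}\label{quantities}
\begin{aligned}
y_k^0&=v_k^\zeta e^{-\xi_k},&\qquad z^0_{jk}&=v_k^\zeta A_{jk}e^{-\zeta_k-\xi_j},\\
l_k&=v_k^\zeta\beta_ke^{-\zeta_k},& c_k^0&=\gamma_ke^{-\xi_k}/\psi(\zeta);
\end{aligned}
\end{equation}
\item \textbf{interest rates and prices over wage:}
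\begin{equation}\label{prices}
\theta_kr_k=e^{\zeta_k}-1,\qquad \frac{p_k}{w}=\frac{e^{\xi_k}}{m_k};
\end{equation}
\item \textbf{wage and prices relative to the index $P=\prod_jp_j^{\gamma_j}$:}
\begin{equation}\label{index}
\frac wP=e^{-\sum_jv_j^0\zeta_j}\prod_jm_j^{\gamma_j},\qquad
\frac{p_k}P=\frac{e^{\sum_j(L_{kj}-v_j^0)\zeta_j}}{m_k}\prod_jm_j^{\gamma_j}.
\end{equation}
\end{itemize}
Conversely, every equilibrium with expected budget satisfies \eqref{quantities} for all $j,k$, and \eqref{prices} and \eqref{index} for all $k$ with $v_k^0>0$. In particular, it is unique if all centralities are positive. Every equilibrium with statewise budget satisfies \eqref{prices} for all $k$ with $y^0_k>0$.
\end{theorem}

\begin{corollary}\label{cor:actual}
At an equilibrium with expected budget, the actual quantities of good $k$ are those in \eqref{quantities} multiplied by $e^{\rho_k}$. Actual profits, budget and welfare are
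\[
\pi_k=wv_k^\zeta(\tau_k-\eps_k),\qquad
\mc E=\frac{w}{\psi(\zeta)}\sum_k\gamma_k\tau_k,\qquad
U(c^\eta)=\frac{e^{\sum_kv_k^0(\eta_k-\zeta_k)}}{\psi(\zeta)}.
\]
\end{corollary}

Lemma~\ref{lem:mean} also gives the welfare inequality in Theorem~3 of \cite{como}, which is proved there by an expansion over walks. As in the first welfare theorem, evaluate the allocation at undistorted prices, here all equal to one:
\[
U(c^0)\le\sum_kc^0_k=\sum_k\Big(y_k^0-\sum_jz^0_{jk}\Big)\le\sum_kl_k=1.
\]
Thus $U(c^\eta)=e^{\gamma'\rho}U(c^0)\le e^{\sum_kv_k^0\eta_k}$.

\section{Limits of uniqueness}\label{sec:limits}
Neither qualification in the uniqueness part of Theorem~\ref{thm:main} can be dropped.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that the signal is constant and that $\P(\tau_j\ne\tau_k)>0$ for two goods with $\gamma_j,\gamma_k>0$. Then some equilibrium with statewise budget violates \eqref{quantities}.
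\item[(b)] If $v_k^0=0$, then $p_k/w$ is not unique, with either budget.
\end{enumerate}
\end{proposition}

The reason for (a) is that the budget binds in every state. The household then sits at a corner of its statewise budget set, and a corner is optimal for many preferences.

For example, take $n=2$, $A=0$, $\theta=0$, $\gamma=(\frac12,\frac12)$ and a constant signal. Let $(e^{\eta_1},e^{\eta_2})$ equal $(1,\frac12)$ or $(\frac12,1)$ with equal probabilities. With $w=1$, Theorem~\ref{thm:main} gives $p_1=p_2=\frac43$ and $c^0=y^0=l=(\frac12,\frac12)$. At the same prices, $c^0=y^0=l=(\frac13,\frac23)$ is also an equilibrium with statewise budget. Indeed, firms expect zero profit at every scale, and this order costs exactly the income in both states. The constraint in the first state is $c_1+c_2/2\le\frac23$, under which $c_1c_2$ is largest at $(\frac13,\frac23)$.

The example also shows the need for the last correction. In the formula for $p_k/P$, \cite{como} has $\prod_{j\ne k}m_j^{\gamma_j}$ where \eqref{index} has $m_k^{-1}\prod_jm_j^{\gamma_j}$. Here $p_k/P=1$, whereas the former expression gives $\sqrt{3}/2$.

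\section{Summary and conclusions}\label{sec:conclu}
The equilibrium of \cite{como} is determined in three stages. A scalar contraction gives each sector's cost of debt, one Leontief system gives prices, and a second gives sales. The household enters only at the last stage. This is why the form of its budget constraint can affect quantities, but not the prices and interest rates of the sectors that produce.

\appendix
\section{Appendix}
We fix a regular conditional distribution of $\eta$ given the signal and argue for one value of the signal at a time. Time-$0$ variables are then constants, and $\E$ denotes the conditional expectation.

\subsection{Proof of Proposition \ref{prop:actual}}
Let $S=\{k:y_k^0>0\}$. If $k\in S$ and $A_{jk}>0$, then $z^0_{jk}>0$ by \eqref{tech}, so $j\in S$ by (iv). Consequently, for any vectors $u$ and $x$,
\begin{equation}\label{closed}
u_k=x_k+\sum_jA_{jk}u_j\ \text{ for all }k\in S\quad\Longrightarrow\quad u=Lx\ \text{ on }S,
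\end{equation}
because the restriction of $u-Lx$ to $S$ is fixed by a principal submatrix of $A'$, whose powers tend to zero. By \eqref{tech}, any order in sector $k$ yields $e^{\eta_k}\prod_jf_j^{A_{jk}}$ times its maximal output. This factor equals $f_k$ on $S$, so \eqref{closed} gives $\log f=\rho$ on $S$, and this holds off $S$ by convention. Since $\rho=\eta+A'\rho$, the factor is $e^{\rho_k}$ for every $k$.\qed

\subsection{Proof of Proposition \ref{prop:zeta}}
Multiplied by $d=e^{-\zeta_k}\in(0,1]$, Equation \eqref{zeta} becomes
\[
T_k(d):=\E\min\{\max\{\tau_k,(1-\theta_k)d\eps_k\},\,\eps_k\}=d.
\]
Since $\E\eps_k=1$, the map $T_k$ sends $[0,1]$ into $(0,1]$ and has Lipschitz constant $1-\theta_k$. If $\theta_k>0$, it is a contraction and has exactly one fixed point. This point is the limit of the iterates $T_k^h(1)$, hence measurable in the signal. If $\theta_k=0$, then $T_k(1)=1$, while for $d<1$
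\[
T_k(d)-d=\E\min\{[\tau_k-d\eps_k]_+,(1-d)\eps_k\}>0,
\]
because $\E[\tau_k-d\eps_k]=1-d>0$.\qed

\subsection{Proof of Lemma \ref{lem:mean}}
A geometric mean of non-negative numbers with positive weights is at most the arithmetic mean with the same weights, with equality exactly when the numbers coincide \cite[Theorem~9]{hlp}. Hence $\prod_i(q_ix_i/a_i)^{a_i}\le\sum_{i:a_i>0}q_ix_i\le b$. Both bounds are equalities exactly when $(q_ix_i)_i$ is a multiple of $a$.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:actual}}\label{app:main}
Normalize $w=1$ and put
\[
q_k=p_km_k,\qquad s_k=q_ky_k^0,\qquad d_k=\frac1{1+r_k\theta_k},\qquad Q_k=\prod_jq_j^{A_{jk}}.
\]
By Proposition~\ref{prop:actual}, ordering one unit of good $k$ leads to a payment of $q_k\tau_k$, with mean $q_k$. We rewrite Definition~\ref{def:eq} in these variables.

\paragraph{Sectors.}
An order with expected cost $b=l_k+\sum_jq_jz^0_{jk}$ has expected profit $q_kF_k-b/d_k$. By Lemma~\ref{lem:mean}, this is at most $b\,(q_k/Q_k-1/d_k)$, with equality exactly when $b$ is split in the shares $\beta_k$ and $A_{jk}$. The bound is linear in $b\ge0$. So an order is optimal if and only if it is split in this way and $d_kq_k\le Q_k$, with equality if $b>0$. For such an order $q_kF_k=b/d_k$, so $y^0_k=F_k$ means $b=d_ks_k$. Thus (i) is equivalent to
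\begin{gather}
q_jz^0_{jk}=A_{jk}d_ks_k,\qquad l_k=\beta_kd_ks_k,\label{shares}\\
d_kq_k\le Q_k,\quad\text{with equality if }s_k>0.\label{cost}
\end{gather}

\paragraph{Banks.}
Given \eqref{shares}, we have $\mc A_k=s_k\tau_k$ and $\mc L_k=d_ks_k\eps_k$, so \eqref{bank} yields $\E\,\mc I_k=s_k\,(T_k(d_k)-d_k)$. Thus (iii) is equivalent to
\begin{equation}\label{rate}
d_k=e^{-\zeta_k}\quad\text{if }s_k>0.
\end{equation}

\paragraph{Markets.}
All terms in (iv) carry the factor $e^{\rho_j}$, so it is enough to impose (iv) at $\eta=0$. Multiply it by $q_j$. Given \eqref{shares} and \eqref{rate}, conditions (iv) and (v) are equivalent to
\begin{equation}\label{clear}
s_j=\sum_kA_{jk}e^{-\zeta_k}s_k+q_jc_j^0,\qquad \sum_k\beta_ke^{-\zeta_k}s_k=1.
\end{equation}

\paragraph{Household.}
Given (iv) and (v), wages and payments between sectors cancel in $\mc E$. This leaves Walras' law: $\mc E=\sum_kp_kc_k^\eta$ in every state. Expected income is therefore $M=\sum_kq_kc^0_k$. An order $c$ has expected cost $\sum_kq_kc_k$ and expected utility $U(c)\,\E e^{\gamma'\rho}$. By Lemma~\ref{lem:mean}, (ii) with expected budget is equivalent to
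\begin{equation}\label{demand}
q_kc_k^0=\gamma_kM.
\end{equation}
In that case (ii) also holds with statewise budget, since the statewise budget set contains $c^0$ and lies inside the expected one.

\paragraph{Solution.}
Given \eqref{demand}, the first equation in \eqref{clear} says $s=M(L^\zeta)'\gamma$, and the second then says $M\psi(\zeta)=1$. So the equilibria with expected budget are exactly the solutions of \eqref{shares}, \eqref{cost}, \eqref{rate} and
\begin{equation}\label{sales}
s_k=v_k^\zeta,\qquad q_kc^0_k=\gamma_k/\psi(\zeta).
\end{equation}
The tuple \eqref{quantities}--\eqref{prices} has $d_k=e^{-\zeta_k}$ and $q_k=e^{\xi_k}$. It satisfies \eqref{shares}, \eqref{rate} and \eqref{sales} by inspection, and \eqref{cost} with equality because $\xi=\zeta+A'\xi$. This proves existence.

In any equilibrium, with either budget, \eqref{cost} and \eqref{rate} give $\log q_k=\zeta_k+\sum_jA_{jk}\log q_j$ on $S=\{k:s_k>0\}$. By \eqref{closed}, $q_k=e^{\xi_k}$ on $S$, which with \eqref{rate} proves \eqref{prices} on $S$. With expected budget, \eqref{sales} shows that $S=\{k:v_k^0>0\}$. Equations \eqref{shares}, \eqref{rate} and \eqref{sales} then determine $l$ and all quantities of the goods in $S$, and the quantities of the other goods are zero by (iv). All these equilibria therefore have the same quantities, namely \eqref{quantities}.

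Finally, $\gamma_k>0$ implies $v^0_k>0$, so we may take the $\gamma$-weighted geometric mean of $p_k/w=e^{\xi_k}/m_k$. Since $\gamma'L=(v^0)'$, this gives the formula for $w/P$, and multiplying by $p_k/w$ gives the one for $p_k/P$. Corollary~\ref{cor:actual} follows from \eqref{sales} and the identities $\pi_k=s_k(\tau_k-\eps_k)$, $\mc E=\sum_k\tau_kq_kc^0_k$ and $U(c^\eta)=e^{\gamma'(\rho-\xi)}/\psi(\zeta)$.\qed

\subsection{Proof of Proposition \ref{prop:limits}}
(a) Choose a point $t$ in the support of $\tau$ with positive entries and $t_j\ne t_k$. Let $g$ be the probability vector proportional to $(\gamma_i/t_i)_i$, so that $g\ne\gamma$. Take the equilibrium that Theorem~\ref{thm:main} gives for the economy $(A,g)$. It satisfies (i), (iii), (iv) and (v), which do not involve preferences, and its budget holds with equality in every state.

Any order $c$ in the statewise budget set satisfies $\sum_i\tau_iq_i(c_i-c^0_i)\le0$ almost surely, hence also with $t$ in place of $\tau$. Since $(t_iq_ic_i^0)_i$ is proportional to $\gamma$, Lemma~\ref{lem:mean} with prices $t_iq_i$ gives $U(c)\le U(c^0)$ for the utility with weights $\gamma$. The tuple is thus an equilibrium of $(A,\gamma)$ with statewise budget. Its prices are those in \eqref{prices}, but its expected expenditure shares are $g$, so it violates \eqref{quantities}.

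(b) In the equilibrium of Theorem~\ref{thm:main}, halve the prices of all goods outside $S=\{k:v^0_k>0\}$. These goods are not traded, so only \eqref{cost} needs checking. For $k\in S$ neither side changes. For $k\notin S$ the left side is halved, and the right side is multiplied by at least $\frac12$.\qed

\end{document}
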